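\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand\fa{\mathfrak a}
\newcommand\fc{\mathfrak c}
\newcommand\ff{\mathfrak f}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fl{\mathfrak l}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\fs{\mathfrak s}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\fso{\mathfrak{so}}
\newcommand\fsu{\mathfrak{su}}
\newcommand\heis{\mathfrak{heis}}
\newcommand\hol{\mathfrak{hol}}
\newcommand\cD{\mathcal D}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\bbC{\mathbb C}
\newcommand\bbE{\mathbb E}
\newcommand\bbR{\mathbb R}
\newcommand\bbV{\mathbb V}
\newcommand\sfZ{\mathsf Z}
\newcommand\sfc{\mathsf c}
\newcommand\op{{\rm op}}
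\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\Lie{Lie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A classification of the holonomy algebras of $(2,3,5)$-distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every $(2,3,5)$-distribution has a canonical Cartan connection valued in the split real form of $\Lie(G_2)$, and its holonomy is the conformal holonomy of Nurowski's conformal structure. Assuming neither symmetry nor analyticity, we determine all of the holonomy algebras that occur. Up to conjugacy there are exactly ten, of dimensions $0,5,5,7,8,8,8,8,9,14$. We also obtain: (i) local normal forms for all distributions whose holonomy lies in a proper parabolic subalgebra, and (ii) a one-point curvature criterion for full $G_2$ holonomy. The first step applies to all parabolic geometries, and gives the minimal holonomy dimension of a non-flat geometry for every split simple type of rank at least three.
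\end{abstract}

\maketitle

\section{Introduction}

This article answers, for $(2,3,5)$-distributions, the question that Berger \cite{Ber1955} asked for metrics: which Lie algebras occur as holonomy algebras? For conformal structures there is a complete answer in definite signature \cite{Arm2007}. In indefinite signature the holonomy may preserve totally null subspaces, and this is a well-known source of difficulty. In the $(2,3,5)$ setting, $G_2$ structure theory allows us to treat all cases.

A rank 2 subbundle $\cD$ of the tangent bundle of a 5-manifold $M$ is a {\sl $(2,3,5)$-distribution} if $[\cD,\cD]$ has rank 3 and $[\cD,[\cD,\cD]] = TM$. Their study goes back to Cartan \cite{Car1910}. Each has a canonical Cartan connection $\omega$ with values in the split real form $\fg$ of $\Lie(G_2)$, and we write $\hol \subset \fg$ for its holonomy algebra. The distribution also determines a conformal structure $\sfc_\cD$ of signature $(2,3)$ \cite{Nur2005}. The normal tractor connection of $\sfc_\cD$ is induced by $\omega$, and the conformal structures arising in this way are characterized by a reduction of conformal holonomy to $G_2$ \cite{HS2009}. Earlier work on $\hol$ has gone in three directions:
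\begin{enumerate}
\item {\em Full holonomy.} Distributions whose Fefferman--Graham ambient metric has holonomy $G_2$ were found in \cite{LN2012,ALN2020,Willse2018}, and Graham--Willse \cite{GW2012} gave a sufficient condition on the curvature. For analytic structures in odd dimensions, the ambient and conformal holonomy algebras agree \cite{CGGH2016}.
\item {\em Einstein metrics.} Sagerschnig--Willse \cite{SW2017a,SW2017b} studied the case where the holonomy fixes a vector in the 7-dimensional representation $\bbV$. If this vector is not null, they related the geometry to (para-)K\"ahler--Einstein 4-manifolds.
\item {\em Homogeneous models.} Willse \cite{Willse2014} found distributions whose holonomy is the 5-dimensional Heisenberg algebra $\heis_5$. The \cite{The2022} computed $\hol$ for all multiply-transitive distributions, and found that it is one of $0$, $\heis_5$, $\fsl(3,\bbR)$, $\fsu(1,2)$, $\fg$.
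\end{enumerate}

These results suggest the following questions for arbitrary $(2,3,5)$-distributions:
\begin{enumerate}
\item[(a)] Which subalgebras of $\fg$ occur as $\hol$?
\item[(b)] What do the distributions with $\hol \neq \fg$ look like?
\item[(c)] How can $\hol = \fg$ be recognized from the curvature?
\end{enumerate}
The theory of metrics with holonomy in split $G_2$ does not settle (a). The list of indecomposable Berger subalgebras of $\fg$ \cite{FK2019} contains continuous families, and it does not tell us which of them come from ambient metrics. The answer turns out to be the short list in Table \ref{F:hol}.

\begin{table}[h]
\[
\begin{array}{|c|c|c|c|c|} \hline
\dim & \mbox{Isomorphism type} & \mbox{Subalgebra (see \S\ref{S:G2})} & \dim \bbV^{\hol} & \mbox{Realization}\\ \hline\hline
0 & 0 & 0 & 7 & \mbox{flat model}\\
5 & \heis_5 & \fn & 2 & \mbox{\cite{Willse2014}, Example \ref{X:plane}}\\
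5 & \fsl(2,\bbR) \ltimes \bbR^2 & \fl \ltimes \fg_{-3} & 2 & \mbox{Example \ref{X:ST}}\\
7 & \mathfrak{aff}(1,\bbR) \ltimes \heis_5 & \langle h_{01}, f_{10} \rangle \ltimes \fn & 1 & \mbox{Example \ref{X:plane}}\\
8 & \fsl(2,\bbR) \ltimes \fg_- & \fl \ltimes \fg_- & 1 & \mbox{Example \ref{X:RF}}\\
8 & \fsl(2,\bbR) \ltimes \heis_5 & \fl' \ltimes \fn & 0 & \mbox{Example \ref{X:plane}}\\
8 & \fsl(3,\bbR) & \mbox{annihilator of a non-null vector} & 1 & \mbox{\cite{SW2017a}, \cite[\S 7]{The2022}}\\
8 & \fsu(1,2) & \mbox{annihilator of a non-null vector} & 1 & \mbox{\cite{SW2017a}, \cite[\S 7]{The2022}}\\
9 & \fgl(2,\bbR) \ltimes \heis_5 & \fq & 0 & \mbox{Example \ref{X:plane}}\\
14 & \Lie(G_2) & \fg & 0 & \mbox{\cite[\S 7]{The2022}}\\ \hline
\end{array}
\]
\caption{The holonomy algebras of $(2,3,5)$-distributions}
\label{F:hol}
\end{table}

Our results are as follows.
\begin{itemize}
\item {\bf Table \ref{F:hol} is the complete list} of holonomy algebras of smooth $(2,3,5)$-distributions on connected manifolds (Theorem \ref{T:main}). Five of its entries do not occur for multiply-transitive distributions and, to our knowledge, had not been identified as holonomy algebras of $(2,3,5)$-distributions.
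\item Apart from $\fg$, $\fsl(3,\bbR)$ and $\fsu(1,2)$, all entries are covered by two local normal forms. The first is explicit and depends on three arbitrary functions of two variables (Theorem \ref{T:plane}). The second depends on a solution of an inhomogeneous second heavenly equation (Theorem \ref{T:line}).
\item If at a single point the curvature annihilates only the canonical line in $\bbV$, then $\hol = \fg$ (Corollary \ref{C:full}). This removes one of the two curvature hypotheses in the Graham--Willse criterion.
\item For parabolic geometries of split simple type, we bound $\dim\hol$ from below for non-flat structures, and the bound is attained in rank at least three (Theorem \ref{T:gap}). This is a holonomy counterpart of the symmetry gap theorem of Kruglikov--The \cite{KT2017}.
\end{itemize}

Our main input is the description of the curvature module in \cite{The2022}. We also use the comparison with the flat model that underlies curved orbit decompositions \cite{CGH2014}. The idea of differentiating sections of a filtrand of $\hol$ was used for conformal structures by Leistner--Lischewski \cite{LL2017}. All calculations below can be checked by hand.

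\section{Preliminaries on $(2,3,5)$-geometry}

\subsection{The Lie algebra $\fg$ and some subalgebras}
\label{S:G2}
Let $G = \Aut(\fg)$. We use the basis $\sfZ_1,\sfZ_2,e_{st},f_{st}$ of $\fg$ from \cite[\S 2]{The2022}, where $st \in \{01,10,11,21,31,32\}$. The pair $(\ad_{\sfZ_1},\ad_{\sfZ_2})$ has eigenvalues $(s,t)$ on $e_{st}$ and $(-s,-t)$ on $f_{st}$. The eigenspaces of $\ad_{\sfZ_1}$ define the grading $\fg = \fg_{-3} \oplus \dots \oplus \fg_3$ and the filtration $\fg^i = \bigoplus_{j \geq i} \fg_j$. Put $\fp = \fg^0$ and $\fp_+ = \fg^1$, let $P$ be the normalizer of $\fp$, let $G_0 \cong {\rm GL}(2,\bbR)$ be the subgroup preserving the grading, and let $G_- = \exp(\fg_-)$. We need the following brackets:
\begin{equation} \label{E:br}
\begin{gathered}
{[f_{01},f_{10}]} = f_{11}, \quad [f_{10},f_{11}] = -2f_{21}, \quad [f_{10},f_{21}] = 3f_{31}, \quad [f_{11},f_{21}] = -3f_{32}, \\
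[f_{01},f_{31}] = -f_{32}, \quad [e_{01},f_{11}] = f_{10}, \quad [e_{01},f_{32}] = -f_{31},\\
[e_{10},f_{11}] = -3f_{01}, \quad [e_{10},f_{21}] = -2f_{11}, \quad [e_{10},f_{31}] = f_{21},\\
h_{01} := [e_{01},f_{01}] = -\sfZ_1 + 2\sfZ_2, \qquad h_{10} := [e_{10},f_{10}] = 2\sfZ_1 - 3\sfZ_2.
\end{gathered}
\end{equation}
Define the subalgebras
\begin{gather*}
\fl = \langle f_{01},h_{01},e_{01} \rangle, \qquad \fl' = \langle f_{10},h_{10},e_{10} \rangle, \qquad \fn = \langle f_{01},f_{11},f_{21},f_{31},f_{32} \rangle,\\
\fp^\op = \fg_0 \ltimes \fg_-, \qquad \fq = \langle \sfZ_1,\sfZ_2,e_{10},f_{10} \rangle \ltimes \fn.
\end{gather*}
Up to conjugacy, $\fp^\op$ and $\fq$ are the two maximal parabolic subalgebras of $\fg$. Denote their normalizers by $P^\op$ and $Q$. By \eqref{E:br}, $\fn$ is the smallest $\ad(\fg_-)$-invariant subspace containing $f_{01}$.

The representation $\bbV = \langle v_1,\dots,v_7 \rangle$ has an invariant metric which pairs $v_i$ with $v_{8-i}$, and $G/P$ is the quadric of null lines in $\bbV$. The groups $P$, $P^\op$, $Q$ are the stabilizers of $\langle v_1 \rangle$, $\langle v_7 \rangle$ and the null plane $\Pi = \langle v_6,v_7 \rangle$ respectively. Moreover, $\fl \oplus \fp_+$ annihilates $v_1$. The restriction $\fq \to \fgl(\Pi)$ is surjective with kernel $\fn$, and in the basis $v_6,v_7$ it is given by
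\begin{equation} \label{E:Pi}
z_1\sfZ_1 + z_2\sfZ_2 + r f_{10} + r' e_{10} \,\mapsto\, -\begin{pmatrix} z_1 + z_2 & r' \\ r & 2z_1 + z_2 \end{pmatrix}.
\end{equation}
There are two $G$-orbits of non-null lines, and the corresponding vectors have annihilators $\fsl(3,\bbR)$ and $\fsu(1,2)$.

\subsection{The canonical connection and its curvature}
The category of $(2,3,5)$-distributions is equivalent to that of regular, normal parabolic geometries $(\cG \to M,\omega)$ of type $(G,P)$ \cite{CS2009}. Write
\[
\omega = \textstyle\sum \theta_{st} f_{st} + \zeta_1\sfZ_1 + \zeta_2\sfZ_2 + \sum \pi_{st} e_{st},
\]
so that $\cD$ is given by $\theta_{21} = \theta_{31} = \theta_{32} = 0$. We identify the curvature $d\omega + \frac12[\omega,\omega]$ with the function $\kappa : \cG \to \bigwedge^2(\fg/\fp)^* \otimes \fg$. The following is contained in \cite[\S 3.2 and Appendix A]{The2022}.

\begin{prop} \label{P:E}
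The function $\kappa$ is valued in a $P$-module $\bbE$ of regular, normal cochains with these properties:
\begin{enumerate}
\item[(a)] Every element of $\bbE$ takes values in $\fl \oplus \fp_+$, and has homogeneity at least $4$.
\item[(b)] The elements of $\bbE$ of homogeneity exactly $4$ are
\begin{equation} \label{E:k4}
\begin{split}
\kappa_4 = {}& \theta_{10} \wedge \theta_{31} \otimes (A_1 f_{01} + A_2 h_{01} - A_3 e_{01}) - \theta_{11} \wedge \theta_{32} \otimes (A_3 f_{01} + A_4 h_{01} - A_5 e_{01})\\
&+ (\theta_{10} \wedge \theta_{32} - \theta_{11} \wedge \theta_{31}) \otimes (A_2 f_{01} + A_3 h_{01} - A_4 e_{01}).
\end{split}
\end{equation}
\item[(c)] The elements of $\bbE$ that take values in $\fq$ are
\begin{equation} \label{E:kq}
\begin{split}
&\theta_{10} \wedge \theta_{31} \otimes (A_1 f_{01} + A_2 h_{01} + B_1 e_{10})\\
&\qquad + \big( A_2(\theta_{10} \wedge \theta_{32} - \theta_{11} \wedge \theta_{31}) - 2B_1 \theta_{21} \wedge \theta_{31} \big) \otimes f_{01}.
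\end{split}
\end{equation}
\end{enumerate}
\end{prop}

For (c), set the $e_{01},e_{11},e_{21},e_{31},e_{32}$ components equal to zero in the curvature formulas of \cite[Appendix A]{The2022}. This forces all of the 24 coefficients other than $A_1,A_2,B_1$ to vanish.

The homogeneity 4 component $\kappa_4$ of $\kappa$ is identified with the {\sl Cartan quartic} $A_1 \mathsf y^4 + 4A_2 \mathsf{xy}^3 + 6A_3 \mathsf x^2\mathsf y^2 + 4A_4 \mathsf x^3\mathsf y + A_5 \mathsf x^4$. It vanishes identically if and only if $\cD$ is flat.

\begin{lemma} \label{L:values}
Let $\kappa_4 \neq 0$, and let $\fc \subset \fl$ be the subalgebra generated by its values. Then $\fc$ contains a $G_0$-conjugate of $f_{01}$.
\end{lemma}

\begin{proof}
Suppose that $\fc \neq \fl$. Using $G_0$, we may assume that $\fc$ lies in $\langle f_{01} - e_{01} \rangle$ or in $\langle f_{01},h_{01} \rangle$. In the first case, \eqref{E:k4} gives $A_2 = A_3 = A_4 = 0$ and then $A_1 = A_5 = 0$, which is excluded. In the second case $A_3 = A_4 = A_5 = 0$, so $\fc$ contains $A_2f_{01}$ and $A_1f_{01} + A_2h_{01}$. Hence $f_{01} \in \fc$.
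\end{proof}

To construct examples, we use the following standard fact. Let $\omega$ be a $\fg$-valued 1-form on a manifold $U$ which is a coframing modulo $\fp$. Then $\omega$ extends uniquely to a Cartan connection on $U \times P$, which is regular and normal if the curvature of $\omega$ is. In that case it is the canonical connection of its underlying structure.

\section{Holonomy of parabolic geometries}
\label{S:general}

In this section, $(\cG \to M,\omega)$ is a parabolic geometry of any type $(G,P)$ over a connected manifold. We specialize to $(2,3,5)$ where indicated.

\subsection{Holonomy and development}
The form $\omega$ extends to a principal connection $\widehat\omega$ on $\widehat\cG = \cG \times_P G \supset \cG$. For $u \in \widehat\cG$, let $\hol_u \subset \fg$ be its holonomy algebra based at $u$. This is constant along horizontal curves and satisfies $\hol_{ug} = \Ad_{g^{-1}}\hol_u$. Its conjugacy class $\hol$ is unchanged by passing to a covering of $M$.

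Let $f$ be a $\fg$-valued function on a submanifold of $\widehat\cG$ with $f(u) \in \hol_u$ for all $u$. For any vector $\xi$ tangent to this submanifold at $u$, we have
\begin{equation} \label{E:diff}
df(\xi) + [\widehat\omega(\xi),f(u)] \in \hol_u.
\end{equation}
Indeed, write a curve with initial velocity $\xi$ as $u(t) = \hat u(t)g(t)$, with $\hat u(t)$ horizontal and $g(0) = e$. Then differentiate $\Ad_{g(t)}f(u(t)) \in \hol_u$ at $t = 0$.

Fix $u_0 \in \widehat\cG$, let $\fh = \hol_{u_0}$, and let $\cH$ be the holonomy bundle through $u_0$. Define the {\sl development} $\delta : \widehat\cG \to G/P$ by $\delta(\hat u) = gP$ whenever $\hat ug \in \cG$. The curvature values of $\widehat\omega$ at $\hat u$ are then obtained by applying $\Ad_g$ to the values of $\kappa(\hat ug)$. The next lemma is a version of the comparison in \cite{CGH2014}.

\begin{lemma} \label{L:dev} $ $
\begin{enumerate}
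\item[(a)] The map $\delta : \cH \to G/P$ is a submersion.
\item[(b)] For any dense subset $\mathcal O \subset G/P$, the algebra $\fh$ is spanned by the curvature values at those $\hat u \in \cH$ with $\delta(\hat u) \in \mathcal O$.
\item[(c)] \framebox{$(2,3,5)$}: Let $M$ be simply connected, and let $S \supset G_-$ be a closed subgroup of $G$ whose Lie algebra $\fs$ contains $\fh$. Then $\cG_S := \cG \cap \cH S$ is an $(S \cap P)$-principal bundle over a dense open subset of $M$, and $\omega$ maps each tangent space of $\cG_S$ isomorphically onto $\fs$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\delta(\hat ug) = g^{-1}\delta(\hat u)$, and $\delta$ is constant on $\cG$. So for $\xi \in T_u\cG$, the map $d\delta$ sends the horizontal part of $\xi$ to $\omega(\xi) + \fp$. By equivariance, $d\delta$ is surjective on every horizontal space, which gives (a). Hence $\delta^{-1}(\mathcal O)$ is dense in $\cH$, and (b) follows from the Ambrose--Singer theorem by continuity.

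In (c), the holonomy group is connected, so it lies in $S$. The orbit $\mathcal O = SP/P$ is open, and it is dense because it contains the big cell $G_-P/P$. Thus, $\delta^{-1}(\mathcal O) \cap \cH$ is the part of $\cH$ over a dense open subset of $M$. For $\hat u$ in it, the fibre of $\cG_S$ consists of the points $\hat ug$ with $g \in S$ and $gP = \delta(\hat u)$. This is an $(S \cap P)$-orbit, and locally $g$ can be chosen to depend smoothly on $\hat u$. Finally, $\widehat\omega$ is $\fs$-valued on $\cH S$, $\omega$ is injective on tangent spaces of $\cG$, and $\dim\cG_S = \dim\fs$.
\end{proof}

\subsection{The associated-graded of the holonomy algebra}
For $u \in \cG$, the leading parts of the elements of $\hol_u$ span a graded subalgebra $\gr(\hol_u) \subset \fg$ of dimension $\dim\hol$. The numbers $\dim(\hol_u \cap \fg^i)$ define upper semicontinuous functions on $M$. Let $M_{\rm reg}$ be the dense open set on which all of them are locally constant.

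\begin{lemma} \label{L:gr}
Let $u \in \cG$ lie over $M_{\rm reg}$. Then $[\fg_-,\gr(\hol_u)] \subset \gr(\hol_u)$, and $\gr(\hol_u)$ contains all values of the lowest nonzero homogeneous component of $\kappa(u)$.
\end{lemma}

\begin{proof}
Near $u$, the spaces $\hol_{u'} \cap \fg^i$ form a smooth vector bundle, so any element of $\hol_u \cap \fg^i$ extends to a local section $f$. Let $X \in \fg_{-j}$ with $j > 0$, and take $\xi = \omega_u^{-1}(X)$ in \eqref{E:diff}. Since $df(\xi) \in \fg^i$, we obtain an element of $\hol_u \cap \fg^{i-j}$ whose component in $\fg_{i-j}$ is $[X,\gr_i f(u)]$. This proves the first claim.

Let $\kappa_\ell$ be the lowest component of $\kappa(u)$. For $X \in \fg_{-i}$ and $Y \in \fg_{-j}$, the element $\kappa(u)(X,Y)$ lies in $\hol_u \cap \fg^{\ell-i-j}$, and its component in $\fg_{\ell-i-j}$ is $\kappa_\ell(X,Y)$.
\end{proof}

Lemmas \ref{L:values} and \ref{L:gr} immediately give:

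\begin{cor} \label{C:5}
\framebox{$(2,3,5)$}: If $u$ lies over $M_{\rm reg}$ and $\kappa_4(u) \neq 0$, then $\gr(\hol_u)$ contains a $G_0$-conjugate of $\fn$. In particular, $\dim\hol \geq 5$ unless $\cD$ is flat.
\end{cor}

\subsection{The holonomy gap}
Let $\fg$ be any split real simple Lie algebra, with highest root $\lambda$ and simple reflections $\sigma_j$. By Kostant's theorem \cite{Kos1961}, the space of harmonic 2-cochains of positive homogeneity is a multiplicity-free $\fg_0$-module. Its lowest weight vectors are
\[
\phi_w = e_{\alpha_j} \wedge e_{\sigma_j(\alpha_k)} \otimes e_{-w(\lambda)},
\]
where $w = \sigma_j\sigma_k$ runs over a subset $W^\fp_+(2)$ of the Hasse diagram, and $\fp_+$ is identified with $(\fg/\fp)^*$. Let $\fm_w \subset \fg$ be the smallest $\ad(\fg_-)$-invariant subspace containing $e_{-w(\lambda)}$.

\begin{theorem} \label{T:gap}
Any non-flat regular, normal parabolic geometry of split simple type $(G,P)$ satisfies
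\[
\dim\hol \geq \min\{\dim\fm_w : w \in W^\fp_+(2)\}.
\]
If $\operatorname{rank}\fg \geq 3$, then each $\fm_w$ is the holonomy algebra of such a geometry, so the bound is attained.
\end{theorem}

\begin{proof}
Let $\ell$ be the lowest homogeneity that occurs in $\kappa$ anywhere on $\cG$. Then $\kappa_\ell$ is harmonic \cite[Thm.~3.1.12]{CS2009}, and it is nonzero at some point over $M_{\rm reg}$. Complexify, and consider the harmonic cochains of positive homogeneity whose values generate a $\fg_-$-module of dimension at most $\dim\hol$. They define a projective variety invariant under the connected group with Lie algebra $\fg_0 \otimes \bbC$, and this variety is non-empty by Lemma \ref{L:gr}. By Borel's fixed point theorem it contains some $[\phi_w]$, which proves the bound.

For sharpness we use the models of \cite[\S 4.1]{KT2017}. Let $\fa_0 \subset \fg_0$ be the annihilator of $\phi_w$, and let $\ff = \fg_- \oplus \fa_0$. As the rank is at least 3, the root $w(\lambda)$ has a positive coefficient on some simple root other than $\alpha_j,\alpha_k$. Hence $e_{-w(\lambda)}$ is a negative root vector, so it lies in $\ff$, and it inserts trivially into $\phi_w$. Together with $\partial\phi_w = 0$ and $\fa_0 \cdot \phi_w = 0$, this shows that $[\cdot,\cdot] - \phi_w$ is a Lie bracket on $\ff$.

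Restrict the Maurer--Cartan form of a corresponding Lie group to a small submanifold through the identity complementary to $\fa_0$, and regard it as $\fg$-valued. It has curvature $\phi_w$, so it defines a regular, normal geometry. Now $\fa_0$ normalizes $\fg_-$ and preserves the image $\langle e_{-w(\lambda)} \rangle$ of $\phi_w$. Thus $[\ff,\fm_w] \subset \fm_w$ in $\fg$, and the Ambrose--Singer theorem gives $\hol \subset \fm_w$. Lemma \ref{L:gr} gives equality.
\end{proof}

\section{Classification of the holonomy algebras}
\label{S:class}

We return to $(2,3,5)$-distributions. Our main result is:

\begin{theorem} \label{T:main}
Let $\cD$ be a smooth $(2,3,5)$-distribution on a connected manifold. Then $\hol$ is $G$-conjugate to exactly one of the ten subalgebras in Table \ref{F:hol}. Each of them is the holonomy algebra of a real-analytic $(2,3,5)$-distribution.
\end{theorem}

The entries are distinguished by their isomorphism types and the dimension of $\bbV^\hol$. In this section we show that nothing else occurs, and \S\ref{S:NF} supplies the examples not already in \cite{The2022}.

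We may assume that $M$ is simply connected and that $\cD$ is not flat. Keep the notation $\fh,\cH,\delta$ from \S\ref{S:general}. Changing $u_0$ replaces $\fh$ by an arbitrary conjugate, so the cases to be considered are:
\begin{enumerate}
\item[(i)] $\fh$ lies in no proper parabolic subalgebra;
\item[(ii)] $\fh \subset \fq$;
\item[(iii)] $\fh \subset \fp^\op$, and $\fh$ is not conjugate to a subalgebra of $\fq$.
\end{enumerate}

\subsection{The reductive case}

\begin{prop} \label{P:red}
In case {\rm(i)}, $\fh$ is $\fg$, or is conjugate to $\fsl(3,\bbR)$ or $\fsu(1,2)$.
\end{prop}

\begin{proof}
The normalizer of a nonzero subalgebra consisting of nilpotent elements lies in a proper parabolic subalgebra \cite{BT1971}. Apply this to $[\fh,\operatorname{rad}\fh]$, and then to the nilpotent parts of the central elements of $\fh$. We find that $\fh$ is reductive, with centre consisting of semisimple elements. Its rank is at most 2 and its dimension is at least 5 by Corollary \ref{C:5}, so it is semisimple of rank 2. Hence $\fh_\bbC$ corresponds to a closed root subsystem, which is of type $G_2$, $A_2$ or $A_1 \times A_1$.

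In type $A_2$, the subspace $\bbV^\fh$ is a non-null line. So $\fh$ lies in $\fsl(3,\bbR)$ or $\fsu(1,2)$, with equality by dimension.

In type $A_1 \times A_1$, we have an orthogonal decomposition $\bbV_\bbC = \bbV_3 \oplus \bbV_4$. Here $\bbV_4 = \bbC^2 \otimes \bbC^2$, and $\bbV_3$ is the adjoint representation of the second factor. The null lines $\langle X_3 + X_4 \rangle$ with $X_3$ non-null form a dense subset of $G/P$. By Lemma \ref{L:dev}(a), one of them equals $\delta(\hat u)$ for some $\hat u \in \cH$ over a point of $M_{\rm reg}$ where $\kappa_4 \neq 0$. Let $u = \hat ug \in \cG$. By Corollary \ref{C:5}, $\hol_u \cap \fp$ contains an element whose leading part is conjugate to $f_{01}$. This element is nilpotent and annihilates $v_1$. Applying $\Ad_g$, we obtain a nonzero nilpotent $N = (N_1,N_2) \in \fh$ with $NX_3 = NX_4 = 0$.

The annihilator of the non-null vector $X_3$ in the second factor is a Cartan subalgebra, so $N_2 = 0$. The vector $X_4$ is also non-null, so it is an invertible $2 \times 2$ matrix, and $N_1X_4 = 0$ forces $N_1 = 0$. This contradiction excludes $A_1 \times A_1$.
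\end{proof}

\subsection{An invariant null plane}

\begin{prop} \label{P:plane}
In case {\rm(ii)}, $\fh$ contains $\fn$. Its image $\bar\fh \subset \fgl(\Pi)$ is one of
\[
0, \qquad \{T : TL = 0\} \mbox{ for a line } L \subset \Pi, \qquad \fsl(\Pi), \qquad \fgl(\Pi).
\]
Accordingly, $\fh$ is conjugate to $\fn$, $\langle h_{01},f_{10} \rangle \ltimes \fn$, $\fl' \ltimes \fn$ or $\fq$.
\end{prop}

\begin{proof}
Apply Lemma \ref{L:dev}(c) with $S = Q$. On $\cG_Q$, the curvature is $\fq$-valued, so it has the form \eqref{E:kq}. It is nonzero on a non-empty open set $U \subset \cG_Q$. At each $u \in U$, the element $f_{01}$ is a value of $\kappa(u)$: evaluate on $(f_{10},f_{32})$ if $A_2 \neq 0$, on $(f_{21},f_{31})$ if $B_1 \neq 0$, and on $(f_{10},f_{31})$ otherwise. Applying \eqref{E:diff} to constant functions on $U$, we see that $\bigcap_{u \in U}\hol_u$ is $\ad(\fq)$-invariant. It contains $f_{01}$, and hence $\fn$. Since $\hol_u$ is $Q$-conjugate to $\fh$ and $Q$ normalizes $\fn$, we have $\fn \subset \fh$.

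By \eqref{E:Pi} and \eqref{E:kq}, each value of $\kappa(u)$ for $u \in \cG_Q$ acts on $\Pi$ as a multiple of
\begin{equation} \label{E:rank1}
\begin{pmatrix} A_2 & B_1 \\ 0 & 0 \end{pmatrix},
\end{equation}
whose image lies in $\langle v_6 \rangle = \Pi \cap v_1^\perp$. Therefore, if $\hat u \in \cH$ and $\delta(\hat u) \in QP/P$, then every curvature value at $\hat u$ maps $\Pi$ into the line $\Pi \cap \delta(\hat u)^\perp$. For a given line $L \subset \Pi$, the null lines that are not orthogonal to $L$ are dense in $G/P$. Thus, Lemma \ref{L:dev}(b) yields:
\begin{equation} \label{E:star}
\mbox{\em for each line $L \subset \Pi$, $\bar\fh$ is spanned by rank one maps with image different from $L$.}
\end{equation}

In particular, $\dim\bar\fh \neq 1$. Suppose that $\bar\fh \neq 0$ preserves a line $L$. A rank one map that preserves $L$ and has image different from $L$ must annihilate $L$. So $\bar\fh$ lies in the 2-dimensional algebra $\{T : TL = 0\}$, and hence equals it.

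If $\bar\fh$ preserves no line, then it either contains $\fsl(\Pi)$ or lies in a copy of $\bbC \subset \fgl(\Pi)$. The latter contains no rank one maps, so it is excluded by \eqref{E:star}. Finally, using $Q$ we may take $L = \langle v_7 \rangle$, and the last assertion follows from \eqref{E:Pi}.
\end{proof}

\subsection{An invariant null line}

\begin{prop} \label{P:line}
In case {\rm(iii)}, $\fh$ is conjugate to $\fl \ltimes \fg_-$ or $\fl \ltimes \fg_{-3}$.
\end{prop}

\begin{proof}
Apply Lemma \ref{L:dev}(c) with $S = P^\op = G_-G_0$. On $\cG_S$, the curvature takes values in $\fp^\op \cap (\fl \oplus \fp_+) = \fl$. Since $G_0$ normalizes $\fl$, Lemma \ref{L:dev}(b) shows that
\begin{equation} \label{E:span}
\mbox{\em $\fh$ is spanned by elements of the form $\Ad_g N$, with $g \in G_-$ and $N \in \fl$.}
\end{equation}
In particular, $\fh \subset \fl \ltimes \fg_-$. The projection of $\fh$ to $\fl$ contains a nonzero nilpotent element, by Lemma \ref{L:values}. It does not lie in a Borel subalgebra of $\fl$, since $\langle f_{01},h_{01} \rangle \ltimes \fg_- \subset \fq$. Hence it is all of $\fl$.

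By the Levi--Malcev theorem, we may conjugate by $G_-$ so that $\fh = \fl \ltimes (\fh \cap \fg_-)$. This preserves \eqref{E:span}. The subalgebra $\fh \cap \fg_-$ is $\fl$-invariant, and has dimension at least 2 by Corollary \ref{C:5}. If it projects non-trivially to $\fg_{-1}$, then it projects onto $\fg_{-1}$, and so it equals $\fg_-$.

Otherwise, $\fh \subset \fl \oplus \fg_{-2} \oplus \fg_{-3}$. Write $g = \exp(Y_1 + Y_2 + Y_3)$ with $Y_i \in \fg_{-i}$. Since $[\fl,\fg_{-2}] = 0$, we have
\[
\Ad_gN \equiv N + [Y_1,N] + \tfrac12[Y_1,[Y_1,N]] \mod \fg_{-3}.
\]
If this lies in $\fh$, then $[Y_1,N] = 0$, so its $\fg_{-2}$ component vanishes as well. Now \eqref{E:span} gives $\fh \subset \fl \ltimes \fg_{-3}$, and equality holds by dimension.
\end{proof}

This completes the proof that $\hol$ appears in Table \ref{F:hol}.

\section{Local normal forms and examples}
\label{S:NF}

\subsection{Holonomy contained in $\fq$}
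Let $a,b,c$ be smooth functions of $(x,y)$. In coordinates $(x,y,p,q,z)$, define
\begin{equation} \label{E:Dabc}
\cD_{a,b,c} = \langle \partial_x + (a - 3p)\partial_y + (2q - b)\partial_p - F\partial_z,\ \partial_q \rangle, \qquad F = a_yz + 3q^2 + 3b_yp^2 + c.
\end{equation}
For $a = b = 0$, these are the Monge equations $z' = (y'')^2 + c(x,y)$ after rescaling. Monge equations of a similar shape were studied in \cite{LN2012,ALN2020}.

\begin{theorem} \label{T:plane}
Each $\cD_{a,b,c}$ is a $(2,3,5)$-distribution with $\hol \subset \fq$. Conversely, if $\hol$ is conjugate to a subalgebra of $\fq$, then near each point of a dense open set, $\cD$ is equivalent to some $\cD_{a,b,c}$.
\end{theorem}

\begin{proof}
We begin with the converse. Pass to the universal cover and pull back $\omega$ by a local section of $\cG_Q$. By \eqref{E:br} and \eqref{E:kq}, the structure equations are
\begin{equation} \label{E:streq}
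\begin{split}
d\theta_{10} &= \zeta_1 \wedge \theta_{10},\\
d\theta_{11} &= (\zeta_1 + \zeta_2) \wedge \theta_{11} - \theta_{01} \wedge \theta_{10} - 2\theta_{21} \wedge \pi_{10},\\
d\theta_{21} &= (2\zeta_1 + \zeta_2) \wedge \theta_{21} + 2\theta_{10} \wedge \theta_{11} + \theta_{31} \wedge \pi_{10},\\
d\theta_{31} &= (3\zeta_1 + \zeta_2) \wedge \theta_{31} - 3\theta_{10} \wedge \theta_{21},\\
d\theta_{32} &= (3\zeta_1 + 2\zeta_2) \wedge \theta_{32} + \theta_{01} \wedge \theta_{31} + 3\theta_{11} \wedge \theta_{21},\\
d\theta_{01} &= \zeta_2 \wedge \theta_{01} - 3\theta_{11} \wedge \pi_{10} + A_1\theta_{10} \wedge \theta_{31}\\
&\qquad + A_2(\theta_{10} \wedge \theta_{32} - \theta_{11} \wedge \theta_{31}) - 2B_1\theta_{21} \wedge \theta_{31},\\
d\zeta_1 &= 2\theta_{10} \wedge \pi_{10} - A_2\theta_{10} \wedge \theta_{31},\\
d\zeta_2 &= -3\theta_{10} \wedge \pi_{10} + 2A_2\theta_{10} \wedge \theta_{31},\\
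d\pi_{10} &= -\zeta_1 \wedge \pi_{10} + B_1\theta_{10} \wedge \theta_{31}.
\end{split}
\end{equation}
We may change the section by any function with values in $Q \cap P$, whose Lie algebra is $\langle \sfZ_1,\sfZ_2,e_{10},f_{01} \rangle$.

The first equation shows that $\theta_{10}$ is a multiple of $dx$ for some function $x$. By the last three, $\zeta_1\sfZ_1 + \zeta_2\sfZ_2 + \pi_{10}e_{10}$ is flat along the level sets of $x$. So we may change the section to make $\zeta_1,\zeta_2,\pi_{10}$ multiples of $dx$. Then $\theta_{10}$ is closed, and we redefine $x$ so that $\theta_{10} = dx$. Also $2\zeta_1 + \zeta_2$ is closed, so using $\exp(t(x)\sfZ_2)$ we arrange that $\zeta_2 = -2\zeta_1$.

Now $d\theta_{31},d\theta_{21},d\theta_{11}$ vanish modulo $dx$. Hence there are functions $y,p,q$ with $(\theta_{31},\theta_{21},\theta_{11}) \equiv (dy,dp,dq)$ modulo $dx$. Using $\exp(tf_{01})$, which adds a multiple of $\theta_{10}$ to $\theta_{11}$ and does not change $\theta_{10},\theta_{21},\theta_{31},\zeta_i,\pi_{10}$, we arrange that $\theta_{11} = dq$. By the $d\zeta_1$ and $d\pi_{10}$ equations, the coefficients of $dx$ in $\zeta_1$ and $\pi_{10}$ depend only on $(x,y)$. The $d\theta_{31}$, $d\theta_{21}$ and $d\theta_{11}$ equations now give
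\begin{equation} \label{E:forms}
\begin{gathered}
\theta_{10} = dx, \qquad \theta_{11} = dq, \qquad \theta_{21} = dp + (b - 2q)dx, \qquad \theta_{31} = dy + (3p - a)dx,\\
\zeta_1 = -\tfrac12\zeta_2 = a_y\,dx, \qquad \pi_{10} = b_y\,dx, \qquad \theta_{01} = a_y\,dq - 2b_y\,dp + E\,dx,
\end{gathered}
\end{equation}
for some functions $a(x,y)$, $b(x,y)$ and $E$. Moreover, $A_2 = a_{yy}$ and $B_1 = -b_{yy}$.

Put $W = a_yq - 2b_yp$. Modulo $dx$, the $d\theta_{32}$ equation reads $d\theta_{32} \equiv d(3q\,dp + W\,dy)$. So for some functions $z$ and $F$,
\begin{equation} \label{E:th32}
\theta_{32} = dz + 3q\,\theta_{21} + W\theta_{31} + F\,dx,
\end{equation}
and $(x,y,p,q,z)$ are coordinates. The full $d\theta_{32}$ equation becomes
\[
\Big( dF - a_y\,dz - 6q\,dq - 6b_yp\,dp + \big(E - 2a_yW + 3b_yq + (3p - a)W_y - W_x\big)dy \Big) \wedge dx = 0.
\]
This holds exactly when $F$ has the form in \eqref{E:Dabc} for some $c(x,y)$, and
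\begin{equation} \label{E:E}
E = 2a_yW - 3b_yq - (3p - a)W_y + W_x - F_y.
\end{equation}
Thus, $\cD = \cD_{a,b,c}$.

Now take arbitrary $a,b,c$, and define a $\fq$-valued form $\omega$ by \eqref{E:forms}, \eqref{E:th32} and \eqref{E:E}. The calculations above show that all of \eqref{E:streq} holds, except possibly the $d\theta_{01}$ equation. From \eqref{E:E},
\begin{gather*}
E_z = -a_{yy}, \qquad E_q = 2a_y^2 - 3b_y - (3p - a)a_{yy} + a_{xy},\\
E_p = -4a_yb_y - 3a_{yy}q + 2(3p - a)b_{yy} - 2b_{xy}.
\end{gather*}
Substituting these shows that the $d\theta_{01}$ equation also holds, with
\[
A_1 = -E_y - a_{yy}W - 2b_{yy}(b - 2q).
\]
The curvature therefore has the form \eqref{E:kq}, and is regular and normal. So $\omega$ is the canonical connection of $\cD_{a,b,c}$, and $\hol \subset \fq$.
\end{proof}

\begin{example} \label{X:plane}
The following polynomial distributions on $\bbR^5$ realize the four algebras in Proposition \ref{P:plane}:
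\[
\begin{array}{|c||c|c|c|c|} \hline
(a,b,c) & (0,0,y^2) & (y^2,0,0) & (0,y^2,0) & (y^2,y^3,0)\\ \hline
\hol & \fn & \langle h_{01},f_{10} \rangle \ltimes \fn & \fl' \ltimes \fn & \fq\\ \hline
\end{array}
\]
Indeed, by \eqref{E:Pi}, the induced connection on $\Pi$ and its curvature are
\[
\begin{pmatrix} a_y & -b_y \\ -1 & 0 \end{pmatrix} dx, \qquad \begin{pmatrix} a_{yy} & -b_{yy} \\ 0 & 0 \end{pmatrix} dy \wedge dx.
\]
In the first case $\bar\fh = 0$, while $A_1 = 2 \neq 0$. In the second case $\bar\fh$ is nonzero and annihilates $v_7$. In the third it is nonzero and trace-free. In the fourth, parallel transport on $\Pi$ is trivial along the $y$-lines, so $\bar\fh$ contains $\left(\begin{smallmatrix} 2 & -6y \\ 0 & 0 \end{smallmatrix}\right)$ for every $y$. These matrices have nonzero trace and no common kernel. In each case, Proposition \ref{P:plane} leaves only the stated possibility.
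\end{example}

\subsection{Holonomy contained in $\fl \ltimes \fg_-$}
Use coordinates $(x_1,x_2,y_1,y_2,t)$. Let $\sigma = \sigma_1dx_1 + \sigma_2dx_2$ be a 1-form in $(x_1,x_2)$ with $d\sigma = 2dx_1 \wedge dx_2$, and let $\Theta$ be a function of $(x_1,x_2,y_1,y_2)$. Numerical subscripts on $\Theta$ denote derivatives with respect to $y_1,y_2$. Let $\cD_{\sigma,\Theta}$ be the common kernel of
\begin{equation} \label{E:DTheta}
\begin{gathered}
\theta^0 = dt + \sigma, \qquad \eta^1 = dy_1 + (\Theta_{12} - 3t)dx_1 + \Theta_{22}\,dx_2,\\
\eta^2 = dy_2 - \Theta_{11}\,dx_1 - (\Theta_{12} + 3t)dx_2.
\end{gathered}
\end{equation}
Consider the equation
\begin{equation} \label{E:heaven}
\mathcal E(\Theta) := \partial_{x_1}\Theta_2 - \partial_{x_2}\Theta_1 + \Theta_{11}\Theta_{22} - \Theta_{12}^2 = 3(\sigma_1y_1 + \sigma_2y_2).
\end{equation}
Its left side is that of Pleba\'nski's second heavenly equation \cite{Ple1975}, and the potential $\Theta$ is introduced below in the same manner as there.

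\begin{theorem} \label{T:line}
If \eqref{E:heaven} holds, then $\cD_{\sigma,\Theta}$ is a $(2,3,5)$-distribution with $\hol \subset \fl \ltimes \fg_-$. Conversely, if $\hol$ is conjugate to a subalgebra of $\fl \ltimes \fg_-$, then near each point of a dense open set, $\cD$ is equivalent to such a $\cD_{\sigma,\Theta}$.
\end{theorem}

\begin{proof}
Let $\omega$ be an $(\fl \ltimes \fg_-)$-valued 1-form that is a coframing modulo $\fp$. Put $(\theta^1,\theta^2) = (\theta_{10},\theta_{11})$, $\theta^0 = \theta_{21}$ and $(\eta^1,\eta^2) = (-\theta_{31},\theta_{32})$. Regard the $\fl$-part $\Gamma$ of $\omega$ as a trace-free matrix acting on $\fg_{-1}$ in the basis $f_{10},f_{11}$. By \eqref{E:br}, $\omega$ is torsion-free if and only if
\begin{equation} \label{E:tf}
d\theta^i + \Gamma^i_j \wedge \theta^j = 0, \qquad d\theta^0 = 2\theta^1 \wedge \theta^2, \qquad d\eta^i + \Gamma^i_j \wedge \eta^j = 3\theta^i \wedge \theta^0,
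\end{equation}
where indices run over $1,2$ and repeated indices are summed.

These equations imply normality. Indeed, differentiating them shows that $R = d\Gamma + \Gamma \wedge \Gamma$ satisfies $R^i_j \wedge \theta^j = R^i_j \wedge \eta^j = 0$. So each $R^i_j$ lies in both of the ideals $(\theta^1,\theta^2)$ and $(\eta^1,\eta^2)$. Hence $R^i_j = R^i_{jkl}\,\eta^l \wedge \theta^k$, with $R^i_{jkl}$ symmetric in $j,k,l$ and trace-free. Such tensors form a 5-dimensional space. The cochains \eqref{E:k4} satisfy the same two identities, so they fill out this space.

By Lemma \ref{L:dev}(c) and Proposition \ref{P:E}(a), it now suffices to solve \eqref{E:tf} locally, up to a change of gauge in ${\rm SL}(2,\bbR)$. The form $\theta^1 \wedge \theta^2$ is closed, so it equals $dx_1 \wedge dx_2$ for some functions $x_i$. We choose the gauge so that $\theta^i = dx_i$. Then $\theta^0 = dt + \sigma$ for some function $t$, and $\Gamma^i_j = \Gamma^i_{jk}dx_k$ with $\Gamma^i_{jk} = \Gamma^i_{kj}$. Since $d\eta^i \equiv 0$ modulo $dx_1,dx_2$, we can write $\eta^i = dy_i + H^i_jdx_j$, and $(x_i,y_i,t)$ are coordinates. The $dt \wedge dx_j$ and $dy_k \wedge dx_j$ components of the last equation in \eqref{E:tf} give
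\[
H^i_j = K^i_j(x,y) - 3t\delta^i_j, \qquad \Gamma^i_{kj} = \partial_{y_k}K^i_j.
\]
As $\Gamma$ is trace-free, the trace $K^i_i$ depends only on $x_1,x_2$. We make it zero by adding functions of $x_1,x_2$ to the $y_i$. The symmetry of $\Gamma^i_{jk}$ and the vanishing of the trace then give $K^1_j = \Theta_{2j}$ and $K^2_j = -\Theta_{1j}$ for some $\Theta$. This is \eqref{E:DTheta}.

The remaining $dx_1 \wedge dx_2$ components are
\[
\partial_{x_1}K^i_2 - \partial_{x_2}K^i_1 + \Gamma^i_{j1}K^j_2 - \Gamma^i_{j2}K^j_1 = \begin{cases} 3\sigma_2, & i = 1;\\ -3\sigma_1, & i = 2. \end{cases}
\]
The left sides equal $\partial_{y_2}\mathcal E(\Theta)$ and $-\partial_{y_1}\mathcal E(\Theta)$ respectively. So \eqref{E:heaven} holds up to a function of $x_1,x_2$, which we remove by adding to $\Theta$ a term linear in $y_1,y_2$. Conversely, any solution of \eqref{E:heaven} gives a solution of \eqref{E:tf} by the same formulas.
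\end{proof}

Since $R^i_{jkl} = \partial_{y_l}\Gamma^i_{jk}$, the curvature values are spanned by the matrices
\begin{equation} \label{E:Rvalues}
\begin{pmatrix} \Theta_{12kl} & \Theta_{22kl} \\ -\Theta_{11kl} & -\Theta_{12kl} \end{pmatrix}, \qquad k,l \in \{1,2\}.
\end{equation}

\begin{example} \label{X:ST}
Let $\sigma = x_1dx_2 - x_2dx_1$ and $s = x_1y_2 - x_2y_1$. For $\Theta = \Phi(s)$, equation \eqref{E:heaven} reduces to $s\Phi'' + 2\Phi' = 3s$. On the region $s > 0$, take
\[
\Theta = \tfrac12s^2 + s^{-1}.
\]
(The second term is the Sparling--Tod solution \cite{ST1981} of the homogeneous equation.) By \eqref{E:Rvalues}, $\cD_{\sigma,\Theta}$ is not flat.

The vector field $x_j\partial_{y_j}$ annihilates $s$, so $\Gamma^i_jx_j = 0$. Now change the gauge of $\widehat\omega$ by $\exp(-x_1f_{10} - x_2f_{11})$. The new $\fg_{-1}$ component is $\theta^i - dx_i - \Gamma^i_jx_j = 0$. Hence $\hol$ is conjugate to a nonzero subalgebra of $\fl \ltimes (\fg_{-2} \oplus \fg_{-3})$. This algebra has dimension 6 and has no nilpotent subalgebra of dimension 5. By \S\ref{S:class}, $\hol$ is conjugate to $\fl \ltimes \fg_{-3}$.
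\end{example}

\begin{example} \label{X:RF}
Let $\sigma = 2x_1dx_2$. On the region $y_2 > 0$, take
\[
\Theta = \frac{y_1^2}{y_2} + \frac{x_1y_2^4}{4} - \frac{y_2^6}{60}.
\]
Then $\partial_{x_1}\Theta_2 - \partial_{x_2}\Theta_1 = y_2^3$ and $\Theta_{11}\Theta_{22} - \Theta_{12}^2 = 6x_1y_2 - y_2^3$, so \eqref{E:heaven} holds. Here $\Theta_{1111} = \Theta_{1112} = 0$ and $\Theta_{1122} = 4y_2^{-3}$, so the matrices \eqref{E:Rvalues} span $\fl$. By Lemma \ref{L:gr}, $\gr(\hol_u) \supset \fl \oplus \fg_-$ over $M_{\rm reg}$. Hence $\hol = \fl \ltimes \fg_-$.
\end{example}

The remaining algebras $\fsl(3,\bbR)$, $\fsu(1,2)$ and $\fg$ are realized by homogeneous, hence analytic, models in \cite[\S 7]{The2022}. This completes the proof of Theorem \ref{T:main}.

\section{Almost-Einstein scales and full holonomy}

Almost-Einstein scales of $\sfc_\cD$ correspond to parallel sections of $\cG \times_P \bbV$, and the null sections correspond to Ricci-flat metrics \cite{SW2017a,SW2017b}. If $M$ is simply connected, the space of such scales is therefore $\bbV^\hol$. From the matrices in \cite[\S 2.1]{The2022}, this is $\langle v_6,v_7 \rangle$ for $\fn$, it is $\langle v_4,v_7 \rangle$ for $\fl \ltimes \fg_{-3}$, and it is $\langle v_7 \rangle$ for $\langle h_{01},f_{10} \rangle \ltimes \fn$ and $\fl \ltimes \fg_-$. It is zero for $\fl' \ltimes \fn$ and $\fq$. Theorems \ref{T:main} and \ref{T:plane} give:

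\begin{cor}
Let $\cD$ be a non-flat $(2,3,5)$-distribution on a connected, simply connected manifold.
\begin{enumerate}
\item[(a)] The space of almost-Einstein scales has dimension at most $2$. If equality holds, then either $\hol = \fn$ and all of the scales are Ricci-flat, or $\hol = \fl \ltimes \fg_{-3}$ and the Ricci-flat scales form a line.
\item[(b)] If $\hol \neq \fg$ and there is no almost-Einstein scale, then $\hol$ is $\fl' \ltimes \fn$ or $\fq$, and near each point of a dense open set $\cD$ has the form \eqref{E:Dabc}.
\end{enumerate}
\end{cor}

We turn to question (c). The values of $\kappa(u)$ always annihilate $v_1$.

\begin{cor} \label{C:full}
Let $\cD$ be a $(2,3,5)$-distribution on a connected manifold. Either of the following conditions implies that $\hol = \fg$:
\begin{enumerate}
\item[(a)] For some $u \in \cG$, the common kernel in $\bbV$ of the values of $\kappa(u)$ is $\langle v_1 \rangle$.
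\item[(b)] At some point the Cartan quartic is nonzero and has no root of multiplicity at least $3$, and the universal cover has no almost-Einstein scale.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $M$ is simply connected. Suppose that $\fh \neq \fg$. By Theorem \ref{T:main}, either $\fh$ annihilates a vector $v \neq 0$, or we may assume that $\fh \subset \fq$. The pointwise conditions in (a) and (b) are open, so it suffices to show that they fail on a dense set.

In the first case, (b) fails since there is an almost-Einstein scale. Also, the curvature values at $\hat u \in \cH$ annihilate both $v$ and $\delta(\hat u)$. By Lemma \ref{L:dev}(a), we have $\delta(\hat u) \neq \langle v \rangle$ on a dense set, so (a) fails.

In the second case, consider $u \in \cG_Q$. The values of $\kappa(u)$ annihilate $v_1$ and the kernel of \eqref{E:rank1} in $\Pi$, so (a) fails. Moreover $A_3 = A_4 = A_5 = 0$, so (b) fails.
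\end{proof}

The criterion of Graham--Willse \cite{GW2012} has two curvature hypotheses: that the map $(v,\lambda) \mapsto W_{ijkl}v^i + \lambda C_{jkl}$, formed from the Weyl and Cotton tensors of $\sfc_\cD$, is injective at some point, and that the Cartan quartic has no root of multiplicity at least 3 at some point. The first implies (a), so the second can be omitted.

Finally, by \cite{CGGH2016}, the restricted holonomy group of a real-analytic ambient metric of an odd-dimensional real-analytic conformal manifold equals its restricted conformal holonomy group. We conclude:

\begin{cor}
The holonomy algebras of the real-analytic ambient metrics of real-analytic $(2,3,5)$-distributions are exactly the ten algebras in Table \ref{F:hol}.
\end{cor}

\end{document}
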